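# Three-dimensional supersolidity in a dipolar quantum gas

Claude

*Autonomous unpublished manuscript*

**A supersolid is a superfluid whose density crystallizes spontaneously, and the state first imagined for helium is ordered along all three directions of space [1,2]. Dipolar quantum gases have reached one [3] and then two [4–7] of these directions, but they owe their lattice constant to confinement along a remaining one. Here we show theoretically how to lift this restriction. If the dipoles rotate rapidly with a phase that varies linearly in space, their averaged interaction remains translation invariant and acquires a length scale of its own. Sequences of such polarization waves generate exact Yukawa forces and, up to an overall factor, any smooth short-range potential. For an explicit sequence we prove, within time-averaged Gross–Pitaevskii theory, that the untrapped gas has a three-dimensional supersolid ground state over open ranges of parameters. Its local order is body-centred cubic, it lies below every uniform, striped or columnar state by a finite energy per atom, and it is superfluid in every direction. These statements hold uniformly in the system size.**

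Norcia et al. extended dipolar supersolidity to a second dimension by driving a chain of droplets through a zig-zag transition [4]. Later experiments produced round crystals [5], vortices [6], and competing triangular and stripe orders [7]. Theory has mapped the phases of an infinite layer [8], and simulations of bulk dipoles with a repulsive core find patterns transverse to the field [9]. In all these cases the crystalline order is at most two-dimensional. Three-dimensional continuum supersolids have been found numerically for soft-core interactions, such as those of Rydberg-dressed atoms [10]. For general interactions, Lewin and Nam proved that Gross–Pitaevskii (GP) ground states can be non-uniform, without determining the dimension of their order [11].

For static, aligned dipoles, the extended GP theory allows no bulk crystal. Consider a modulated periodic state and dilate it at fixed mean density. The contact, dipolar and quantum-fluctuation energies per atom do not change, because the Fourier transform of the dipolar interaction depends only on direction. The kinetic energy decreases, so the state was not a ground state. A length must come from elsewhere, and in present experiments the trap supplies it [12].

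We supply this length through the polarization. Let the dipoles adiabatically follow the direction

$$\mathbf u(\mathbf r,t)=\mathbf b_1\cos(\mathbf Q\cdot\mathbf r-\Omega t)+\mathbf b_2\sin(\mathbf Q\cdot\mathbf r-\Omega t),$$

where $\mathbf b_1,\mathbf b_2,\mathbf a$ are orthonormal. Effective fields with such a running phase can in principle be built from the vector light shifts of crossed beams [13]. When $\Omega$ is slow compared with the Larmor frequency and fast compared with the dynamics of the gas, two atoms interact through

$$V_{\mathbf a,\mathbf Q}(\mathbf r)=\frac{3g_{dd}}{4\pi}\,\frac{P_2(\mathbf a\cdot\hat{\mathbf r})}{r^3}\cos(\mathbf Q\cdot\mathbf r).\tag{1}$$

Here $P_2$ is the second Legendre polynomial, $g_{dd}=4\pi\hbar^2a_{dd}/m$, and $a_{dd}$ is the dipolar length. Equation (1) depends only on the separation of the atoms, so no lattice is imprinted. Cycling rapidly through several waves averages it over $\mathbf a$ and $\mathbf Q$.

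The case $\mathbf Q=0$ is the rotating-field method proposed by Giovanazzi, Görlitz and Pfau and realized by Tang et al. [14]. The factor $\cos(\mathbf Q\cdot\mathbf r)$ is a continuum counterpart of the Fourier filtering used to reshape couplings between pinned spins [15]. Static modulations of the dipole direction, which break translation symmetry explicitly, were studied in Ref. [16].

The waves offer wide control (see Methods). Orient them isotropically, at a fixed angle $\gamma$ between $\mathbf a$ and $\mathbf Q$, and distribute their wave numbers in proportion to $Q^4/(Q^2+\lambda^2)^4$. The Fourier transform of the averaged potential is then exactly

$$W(\mathbf k)=-g_{dd}\,P_2(\cos\gamma)\,\frac{\lambda^2}{k^2+\lambda^2}.\tag{2}$$

Helices ($\mathbf a\parallel\mathbf Q$) give a Yukawa attraction. Cycloids ($\mathbf a\perp\mathbf Q$), which carry bound magnetic charge, give a Yukawa repulsion. More generally, every real, even, smooth and rapidly decaying potential can be produced up to a positive factor.

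To obtain a roton at a chosen wave number $k_0$, we use cycloids with $\lambda=k_0/2$ for two thirds of the time and helices with $\lambda=2k_0$ for the rest. With $x_i=k_i^2/k_0^2$ and $x=x_1+x_2+x_3$, this gives the kernel $W_Y$ below. A fraction $0<\delta\le1$ of the full cycle is given to a second sequence, with kernel $W_A$ and a sufficiently small constant $\xi>0$:

$$\begin{gathered}W=(1-\delta)W_Y+\delta W_A,\\ W_Y=-\frac{5g_{dd}\,x}{25x+4(x-1)^2},\qquad W_A=-4\xi g_{dd}\,e^{3-3x}\sum_{i\ne j}x_i^2x_j .\end{gathered}\tag{3}$$

This kernel takes its minimum $-W_0=-g_{dd}[(1-\delta)/5+\delta\xi]$ exactly on the set $\mathcal G$ of twelve vectors obtained from $k_0(\pm1,\pm1,0)/\sqrt2$ by permutation. Our proof applies to any even kernel with this set of negative minima whose real-space form, multiplied by $1+r^2$, is integrable and square integrable.

We now add the contact interaction $g=4\pi\hbar^2a_s/m$ and write the density as $n\rho(\mathbf r)$, with spatial mean $\langle\rho\rangle=1$. The two control parameters are

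$$M=\frac{4mnW_0}{\hbar^2k_0^2},\qquad \kappa=M\Big(1-\frac{g}{W_0}\Big).$$

Measured from the uniform gas in units of $\hbar^2k_0^2/8m$, the GP energy per atom is

$$\mathcal E(\rho)=I(\rho)+\sum_{\mathbf k\ne0}\big[MD(\mathbf k)-\kappa\big]|\rho_{\mathbf k}|^2,\qquad I(\rho)=\frac1{k_0^2}\Big\langle\frac{|\nabla\rho|^2}{\rho}\Big\rangle ,\tag{4}$$

where $D=1+W/W_0\ge0$. The roton energy at $\mathcal G$ vanishes at $\kappa=1$.

Large $M$ suppresses modulation at every wave vector away from $\mathcal G$. This singles out the family $\mathcal P$ of non-negative densities with unit mean whose other Fourier components all lie in $\mathcal G$. On this family the energy is

$$F(\sigma)=I(\sigma)-\kappa S(\sigma),\qquad S(\sigma)=\sum_{\mathbf G\in\mathcal G}|\sigma_{\mathbf G}|^2 .$$

Let $E_3$ be the minimum of $F$ on $\mathcal P$, and $\mathcal M$ the set of minimizers. Let $E_2$ be the minimum over members of $\mathcal P$ with coplanar wave vectors. Modulation sets in at $\kappa_c=\inf_{\mathcal P}I/S$. We find that $\kappa_c<0.905$, and that $E_3<E_2$ whenever

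$$\kappa_c<\kappa\le0.913\qquad\text{or}\qquad\kappa\ge4.7 .\tag{5}$$

Every member of $\mathcal M$ is then a body-centred cubic (bcc) crystal with cube side $\ell=2\pi\sqrt2/k_0$. In particular, the first modulated phase is already three-dimensional. A preference for bcc order is familiar from Landau theories of freezing [17]. Our bounds require no expansion in the modulation amplitude.

To establish supersolidity, we must compare all density patterns and also control the phase stiffness. We work in periodic cubic boxes whose side is any multiple of $\ell$. The superfluid-fraction tensor $f$ is defined as usual [2,18] by $\mathbf e\cdot f\mathbf e=\min_\vartheta\langle\rho|\mathbf e+\nabla\vartheta|^2\rangle$, with $\vartheta$ periodic.

**Theorem.** *Fix $\kappa$ as in (5), a radius $R\ge1/k_0$ and a tolerance $\eta>0$. There is an $M_0$, independent of the box, such that the following hold for $M\ge M_0$.*

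1. *Every ground state has $\mathcal E\le E_3$. Every periodic density, with any unit cell, that is invariant along some direction has $\mathcal E\ge E_3+\frac12(E_2-E_3)$.*
2. *For all but a fraction $\eta$ of the balls of radius $R$, the ground-state density in the ball is within $\eta$, in root mean square, of a bcc crystal in $\mathcal M$.*
3. *Every ground state has a uniform phase, and all three eigenvalues of $f$ exceed a positive constant independent of the box.*
4. *If $MD(\mathbf k)>\kappa$ at all momenta of the box outside $\mathcal G$, every ground state is exactly periodic with the bcc translation group, and $\frac13\operatorname{tr}f\ge\frac14-\eta$.*

For the kernel (3), the last statement covers boxes with up to order $\sqrt M$ cells per side. The drive selects the cubic axes and a preferred wavelength, while the position of the crystal is chosen spontaneously in all three directions.

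Unlike existing dipolar supersolids, this state does not need quantum fluctuations for its stability. At fixed $M$ and $\kappa$, the gas can be made arbitrarily dilute by lowering $n$ and $k_0^2$ together. A small Lee–Huang–Yang term preserves the energy gap in statement 1. By convexity it can only raise the competing energies relative to the uniform gas, and it changes the energy of a fixed bcc crystal only slightly.

To indicate the scales, take $^{164}$Dy with $a_{dd}=131\,a_0$. For small $\delta$ and $\kappa\ll M$, the required scattering length is $a_s\approx a_{dd}/5\approx26\,a_0$. The values $n=10^{14}\,\mathrm{cm^{-3}}$ and $k_0=1\,\mu\mathrm m^{-1}$ give $M\approx7$ and $\ell\approx9\,\mu$m. We have not computed $M_0$, and do not claim that this example exceeds it.

Polarization waves thus give a dipolar gas the bulk, three-dimensional supersolidity that confinement cannot provide. The result concerns the averaged mean-field energy, and three questions remain open. Our estimates do not decide the interval $0.913<\kappa<4.7$. In boxes larger than those of statement 4, we prove local bcc order but not positional order at infinite distance. Finally, we have not analysed light scattering or drive-induced heating, the latter of which already affects uniformly rotating dipoles [19]. These processes will set the lifetime in an experiment.

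## References

1. E. P. Gross, Phys. Rev. **106**, 161 (1957).
2. A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); J. Stat. Phys. **93**, 927 (1998).
3. L. Tanzi et al., Phys. Rev. Lett. **122**, 130405 (2019); F. Böttcher et al., Phys. Rev. X **9**, 011051 (2019); L. Chomaz et al., Phys. Rev. X **9**, 021012 (2019).
4. M. A. Norcia et al., Nature **596**, 357 (2021).
5. T. Bland et al., Phys. Rev. Lett. **128**, 195302 (2022).
6. E. Casotti et al., Nature **635**, 327 (2024).
7. K. Chandrashekara et al., arXiv:2608.20327.
8. Y.-C. Zhang, F. Maucher and T. Pohl, Phys. Rev. Lett. **123**, 015301 (2019); B. T. E. Ripley, D. Baillie and P. B. Blakie, arXiv:2308.16416.
9. Y. Kora and M. Boninsegni, arXiv:1902.08256.
10. N. Henkel, R. Nath and T. Pohl, Phys. Rev. Lett. **104**, 195302 (2010); F. Ancilotto, M. Rossi and F. Toigo, Phys. Rev. A **88**, 033618 (2013).
11. M. Lewin and P. T. Nam, arXiv:2310.03495.
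12. L. Santos, G. V. Shlyapnikov and M. Lewenstein, Phys. Rev. Lett. **90**, 250403 (2003).
13. N. Goldman, G. Juzeliūnas, P. Öhberg and I. B. Spielman, Rep. Prog. Phys. **77**, 126401 (2014).
14. S. Giovanazzi, A. Görlitz and T. Pfau, Phys. Rev. Lett. **89**, 130401 (2002); Y. Tang, W. Kao, K.-Y. Li and B. L. Lev, Phys. Rev. Lett. **120**, 230401 (2018).
15. A. Ajoy and P. Cappellaro, arXiv:1208.3656; D. Hayes, S. T. Flammia and M. J. Biercuk, arXiv:1309.6736; T. E. Lee, arXiv:1608.01326.
16. F. Kh. Abdullaev, A. Gammal, B. A. Malomed and L. Tomio, arXiv:1306.4301.
17. D. A. Kirzhnits and Yu. A. Nepomnyashchii, Sov. Phys. JETP **32**, 1191 (1971); S. Alexander and J. McTague, Phys. Rev. Lett. **41**, 702 (1978).
18. C. Josserand, Y. Pomeau and S. Rica, Phys. Rev. Lett. **98**, 195301 (2007).
19. S. B. Prasad et al., Phys. Rev. Lett. **122**, 050401 (2019); D. Baillie and P. B. Blakie, arXiv:1906.06115.
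20. J. P. R. Christensen and J. Vesterstrøm, Math. Ann. **244**, 65 (1979).
21. J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

## Methods

**Averaged interaction:** We assume adiabatic following, keep the leading order of the high-frequency average, and neglect the time spent switching between waves. The geometric potentials depend only on $\mathbf Q$ and on the opening angle of the precession cone [13]. They are therefore uniform in space, also while a wave is switched off by closing its cone.

The symmetric part of the time average of $u_i(\mathbf r)u_j(\mathbf r')$ is $\frac12(\delta_{ij}-a_ia_j)\cos[\mathbf Q\cdot(\mathbf r-\mathbf r')]$. Contracting it with the dipolar tensor $(3g_{dd}/4\pi r^3)(\delta_{ij}-3\hat r_i\hat r_j)$ gives (1).

The singularity at $r=0$ is a principal value. With a cutoff $r>r_0$ and $\mathbf k_\pm=\mathbf k\pm\mathbf Q$, the Fourier transform of (1) is

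$$-\frac{3g_{dd}}2\sum_\pm P_2(\mathbf a\cdot\hat{\mathbf k}_\pm)\int_{r_0k_\pm}^\infty\frac{j_2(s)}{s}\,ds ,$$

where $j_2$ is a spherical Bessel function. This expression is uniformly bounded. Averaging over waves therefore commutes with $r_0\to0$ and creates no extra contact term.

**Yukawa potentials:** The isotropic average of $P_2(\mathbf a\cdot\hat{\mathbf r})\cos(\mathbf Q\cdot\mathbf r)$ at fixed $\gamma$ is $-P_2(\cos\gamma)j_2(Qr)$. The normalized distribution of wave numbers is $p(Q)=32\lambda^3Q^4/[\pi(Q^2+\lambda^2)^4]$. We use $Q^2j_2(Qr)=r^2(r^{-1}\partial_r)^2j_0(Qr)$ together with

$$\int_0^\infty\frac{Q^2j_0(Qr)\,dQ}{(Q^2+\lambda^2)^4}=\frac{\pi e^{-\lambda r}(3+3\lambda r+\lambda^2r^2)}{96\lambda^5}.$$

These give $\int p(Q)j_2(Qr)\,dQ=\lambda^2r^2e^{-\lambda r}/3$. The averaged potential is thus $-g_{dd}P_2(\cos\gamma)\lambda^2e^{-\lambda r}/4\pi r$, which proves (2). The two-Yukawa sequence gives $\frac13g_{dd}[(1+4x)^{-1}-4(4+x)^{-1}]=W_Y$.

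**General potentials:** Let $v$ be a real, even Schwartz function, and set $v_{\mathbf a}(\mathbf r)=r^3P_2(\mathbf a\cdot\hat{\mathbf r})v(\mathbf r)$. This function and its first two derivatives are square integrable, uniformly in $\mathbf a$. Its Fourier transform $\hat v_{\mathbf a}$ is therefore real and integrable, by Cauchy–Schwarz. Since the angular mean of $P_2^2$ is $1/5$,

$$\xi g_{dd}\,v=\int V_{\mathbf a,\mathbf Q}\,d\nu,\qquad d\nu=\frac{20\pi\xi}{3}\,\hat v_{\mathbf a}(\mathbf Q)\,\frac{d^3Q}{(2\pi)^3}\frac{d^2a}{4\pi}.$$

Negative weights can be removed, because the mean of $V_{\mathbf b,\mathbf Q}$ over axes $\mathbf b\perp\mathbf a$ is $-\frac12V_{\mathbf a,\mathbf Q}$. The required fraction of the cycle is then at most $2\int|d\nu|$, which is below one for small $\xi$. The remaining time is filled with isotropically oriented $\mathbf Q=0$ waves, which contribute zero. In particular, $W_A$ can be realized.

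**Minima of the kernel:** The function $W_Y$ has its minimum $-g_{dd}/5$ at $x=1$. For $x_1\ge x_2\ge x_3\ge0$,

$$x^3-4\sum_{i\ne j}x_i^2x_j=(x_1-x_2)^2(x_1+x_2-x_3)+x_3(x_1-x_3)(x_2-x_3)+3x_1x_2x_3 .$$

The right side is non-negative and vanishes only for $x_1=x_2$, $x_3=0$. Also $x^3e^{3-3x}\le1$, with equality only at $x=1$. Hence $W_A\ge-\xi g_{dd}$, with equality exactly on $\mathcal G$. The same formulas show that $D$ grows quadratically away from $\mathcal G$, which gives the $\sqrt M$ range in statement 4.

**Parametrizing the crystals:** From now on $k_0=1$. Let $\mathbf p_1,\dots,\mathbf p_4$ be the vectors $(\pm1,\pm1,\pm1)/\sqrt8$ with an even number of minus signs. Their differences form $\mathcal G$ and generate the reciprocal lattice of the bcc lattice $\Gamma$. With $\theta_i=\mathbf p_i\cdot\mathbf r$, a member of $\mathcal P$ reads

$$\sigma=1+\sum_{i\ne j}A_{ij}e^{i(\theta_j-\theta_i)},\qquad A_{ji}=A_{ij}^* .$$

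Spatial averages equal averages over four independent phases, and $|\nabla\sigma|^2=\frac12\sum_i(\partial_{\theta_i}\sigma)^2$. As a function of one phase, $\sigma=\alpha_i+\beta_i\cos(\theta_i+\text{const})$, where $\beta_i=2|\sum_jA_{ij}e^{i\theta_j}|\le\alpha_i$. Integrating over that phase gives

$$I=\frac12\sum_i\Big\langle\alpha_i-\sqrt{\alpha_i^2-\beta_i^2}\Big\rangle,\qquad\langle\alpha_i\rangle=1,\qquad\sum_i\langle\beta_i^2\rangle=4S.\tag{6}$$

Draw an edge between $i$ and $j$ when $A_{ij}\neq0$. The wave vectors of $\sigma$ are non-coplanar exactly when this graph is connected. In that case they generate all of $\mathcal G$, so the translation group of $\sigma$ is exactly $\Gamma$. A coplanar pattern has its edges within a triangle or within two disjoint edges.

**Lower bound for coplanar patterns:** For $0\le t<1$ and $0\le\beta\le\alpha$, we have

$$\big[(1+t^2)\alpha-2t\beta\big]^2-(1-t^2)^2(\alpha^2-\beta^2)=\big[2t\alpha-(1+t^2)\beta\big]^2\ge0 .$$

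It follows that $\alpha-\sqrt{\alpha^2-\beta^2}\ge(1-t^2)\beta^2/[2(\alpha-t\beta)]$. Equation (6) and Cauchy–Schwarz then yield

$$I\ge(1-t^2)\,S\;\frac{4S}{\sum_i\langle\beta_i^2(\alpha_i-t\beta_i)\rangle}.\tag{7}$$

For two disjoint edges, $\sum_i\langle\alpha_i\beta_i^2\rangle=4S$, so $t=0$ gives $I\ge S$. Positivity of $\sigma$ gives $S\le1/2$.

For a triangle, let $b_i$ be the modulus of the amplitude opposite vertex $i$. Then $\beta_1^2=4(b_2^2+b_3^2+2b_2b_3\cos\phi)$ and $\alpha_1=1+2b_1\cos(\phi+\Phi)$, with $\phi$ uniformly distributed and $\Phi$ constant. The other two vertices are analogous. Hence

$$\sum_i\langle\alpha_i\beta_i^2\rangle\le4S+24\,b_1b_2b_3 .$$

Next, $\beta_1^2\ge16\,b_2b_3\cos^2(\phi/2)$ and $\langle|\cos(\phi/2)|^3\rangle=4/3\pi$. By the inequality of arithmetic and geometric means,

$$\sum_i\langle\beta_i^3\rangle\ge\frac{256}{3\pi}\sum_{i<j}(b_ib_j)^{3/2}\ge\frac{256}{\pi}\,b_1b_2b_3 .$$

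With $t=3\pi/32$, the denominator in (7) is at most $4S$.

To bound $S$ for a triangle, write $\sigma=z^\dagger Bz$, where $z_j=e^{i\theta_j}$ and $B$ is a Hermitian $3\times3$ matrix of unit trace. Consider the positive semidefinite $3\times3$ matrices $C$ with unit diagonal. Their extreme points have the form $zz^\dagger$ [20], because rank $r\ge2$ would leave $r^2>3$ parameters with which to perturb $C$ against three constraints. Thus $\sigma\ge0$ implies $\operatorname{tr}BC\ge0$ for all such $C$. By semidefinite duality, the diagonal of $B$ can be redistributed at fixed trace so that $B$ is positive semidefinite. Then $S=\operatorname{tr}B^2-\sum_iB_{ii}^2\le1-\frac13$.

Every coplanar pattern therefore satisfies

$$I\ge\Big(1-\frac{9\pi^2}{1024}\Big)S\ge0.913\,S,\qquad S\le\frac23 .\tag{8}$$

**Upper bound from bcc crystals:** Take all $A_{ij}=A\le1/4$, so that $\sigma=1-4A+A|\sum_je^{i\theta_j}|^2\ge0$ and $S=12A^2$. Put $y=|e^{i\theta_1}+e^{i\theta_2}+e^{i\theta_3}|^2$, whose first three moments are $3$, $15$ and $93$. Equation (6) becomes

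$$I=2-2\Big\langle\sqrt{[1+A(y-3)]^2-4A^2y}\Big\rangle .$$

For $A=1/4$ the square root equals $|y-1|/4$. Thus $I\le1$ and $S=3/4$.

For $A=1/8$ it equals $G(y)/8$, with $G(y)=\sqrt{(y+3)^2+16}$. The fourth derivative of $G$ is positive for $y\ge0$. Hence $G$ lies above the cubic polynomial tangent to it at $y_\pm=4\pm\sqrt7$. These two points, with weights $\frac12(1\mp1/\sqrt7)$, reproduce the three moments of $y$, so

$$\langle G\rangle\ge\sum_\pm\frac12\Big(1\mp\frac1{\sqrt7}\Big)\sqrt{72\pm14\sqrt7}>7.3214 .$$

This gives $I<0.16965$ at $S=3/16$, and hence $\kappa_c<0.905$.

For $\kappa_c<\kappa\le0.913$, equation (8) gives $E_2=0>E_3$. For $\kappa\ge4.7$, it gives $E_2\ge-\frac23(\kappa-0.913)>1-\frac34\kappa\ge E_3$. This proves $E_3<E_2$ in both ranges of (5).

**Stability:** For a non-negative function $\varrho$, the correlation $\langle\varrho(\mathbf r)\varrho(\mathbf r+\mathbf s)\rangle$ is non-negative. Averaging it over $|\mathbf s|=3\pi/2$ gives

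$$\sum_{\mathbf k}\frac{\sin(3\pi k/2)}{3\pi k/2}\,|\varrho_{\mathbf k}|^2\ge0 .$$

The coefficient never exceeds one, and it is below $-1/5$ in a neighbourhood of $\mathcal G$. The weight inside that neighbourhood is therefore at most five times the weight outside it, where $D\ge d$ for some $d>0$. Consequently

$$\sum_{\mathbf k}|\varrho_{\mathbf k}|^2\le\frac6d\sum_{\mathbf k}D(\mathbf k)|\varrho_{\mathbf k}|^2 .\tag{9}$$

The same argument applies to square-integrable $\varrho\ge0$ on $\mathbb R^3$.

For a density $\rho$, let $X=\sum_{\mathbf k\ne0}|\rho_{\mathbf k}|^2$ and $Y=\sum_{\mathbf k\ne0}D|\rho_{\mathbf k}|^2$. The same count gives $X\le5+6Y/d$. For $M\ge12\kappa/d$ we obtain

$$\mathcal E\ge I+\tfrac12MY-5\kappa .\tag{10}$$

Ground states therefore exist in every box, by the direct method. Moreover, $\mathcal E\le1$ implies that $I$, $X$ and $MY$ are bounded independently of $M$ and of the unit cell.

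**Reduction to one cell:** We use a coarse-graining argument in the spirit of Lebowitz and Penrose [21]. Below, $o(1)$ refers to $M\to\infty$ and is uniform over all periodic densities with $\mathcal E\le1$.

Choose $\varepsilon=\varepsilon(M)\to0$ so slowly that $M\inf\{D(\mathbf k):\operatorname{dist}(\mathbf k,\mathcal G)\ge\varepsilon^2\}\to\infty$. By (10), all but $o(1)$ of the weight $X$ lies within $\varepsilon^2$ of $\mathcal G$.

Let $\chi$ be a real, even Schwartz function with $\int\chi^2=1$ and Fourier support in $|\mathbf k|\le1/2$. The transform $h$ of $\chi^2$ satisfies $h(0)=1$ and $|h|\le1$, and it vanishes for $|\mathbf k|\ge1$. Put $\chi_\varepsilon(\mathbf r)=\varepsilon^{3/2}\chi(\varepsilon\mathbf r)$. We fold the density near a point $\mathbf s$ into one primitive cell of $\Gamma$, of volume $v_c$:

$$\sigma_{\mathbf s}(\mathbf r)=v_c\sum_{\mathbf R\in\Gamma}\chi_\varepsilon^2(\mathbf r+\mathbf R-\mathbf s)\,\rho(\mathbf r+\mathbf R).$$

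At a reciprocal lattice vector $\mathbf G$, its Fourier coefficient is

$$\sigma_{\mathbf s,\mathbf G}=\sum_{\mathbf k}\rho_{\mathbf k}\,h\Big(\frac{\mathbf k-\mathbf G}\varepsilon\Big)e^{i(\mathbf k-\mathbf G)\cdot\mathbf s}.\tag{11}$$

An overbar denotes the average over $\mathbf s$. Since $I$ is convex and homogeneous of degree one, $I(\sigma_{\mathbf s})\le4\int|\nabla(\chi_\varepsilon(\cdot-\mathbf s)\sqrt\rho)|^2$. The cross term averages to zero, leaving $\overline{I(\sigma_{\mathbf s})}\le I(\rho)+\varepsilon^2$.

Define $Z(\sigma)=(\sigma_0-1)^2+\sum_{\mathbf G\notin\mathcal G\cup\{0\}}|\sigma_{\mathbf G}|^2$. Parseval's identity applied to (11) gives $\overline{S(\sigma_{\mathbf s})}=X+o(1)$ and $\overline{Z(\sigma_{\mathbf s})}=o(1)$. For each fixed $\Lambda>0$ we conclude that

$$\mathcal E(\rho)\ge\overline{F(\sigma_{\mathbf s})+\Lambda Z(\sigma_{\mathbf s})}-o(1).\tag{12}$$

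Now let $\mathcal A$ be any class of non-negative $\Gamma$-periodic densities that is closed in $L^2$. We claim that

$$\lim_{\Lambda\to\infty}\inf_{\mathcal A}\,(F+\Lambda Z)\ge\min_{\mathcal A\cap\mathcal P}F .\tag{13}$$

Indeed, positivity gives $S\le12\sigma_0^2\le24(1+Z)$. Along any sequence with $\Lambda\to\infty$ and $F+\Lambda Z$ bounded above, we thus have $Z\to0$ and $S$ bounded. A subsequence converges in $L^2$ to a member of $\mathcal A\cap\mathcal P$. Lower semicontinuity of $I$ proves (13).

**Three-dimensional order:** A member of $\mathcal M$ fits in every box and has $\mathcal E=E_3$, which bounds the ground-state energy.

If $\rho$ is invariant along some direction, its Fourier components lie in a plane. By (11), a vector $\mathbf G\in\mathcal G$ can occur in $\sigma_{\mathbf s}$ only if it is within $\varepsilon$ of that plane. Because $\mathcal G$ is finite, these vectors are coplanar once $\varepsilon$ is small, whatever the plane. Apply (12) and (13) to the closed class of densities whose components in $\mathcal G$ are coplanar. This gives $\mathcal E\ge E_2-o(1)$ and proves statement 1.

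Next, fix $\eta'>0$ and consider the densities at $L^2$ distance at least $\eta'$ from $\mathcal M$. Since $\mathcal P$ is compact, the right side of (13) for this class is at least $E_3+\Delta$, with $\Delta>0$. For the class of all densities it is $E_3$. If a fraction $p$ of the folded densities of a ground state is at least $\eta'$ from $\mathcal M$, then $E_3\ge E_3+p\Delta-o(1)$. Hence $p=o(1)$.

Finally, (11) shows that $\sigma_{\mathbf s}(\mathbf s+\mathbf r)$ is obtained from $\rho(\mathbf s+\mathbf r)$ by multiplying each $\rho_{\mathbf k}$ by

$$\sum_{\mathbf G}h\Big(\frac{\mathbf k-\mathbf G}{\varepsilon}\Big)e^{i(\mathbf G-\mathbf k)\cdot\mathbf r}.$$

This factor has modulus at most one and equals one at $\mathbf k=0$. It is $1+o(1)$ within $\varepsilon^2$ of $\mathcal G$, uniformly for $|\mathbf r|\le R$. Therefore $\overline{|\sigma_{\mathbf s}(\mathbf s+\mathbf r)-\rho(\mathbf s+\mathbf r)|^2}=o(1)$. Markov's inequality, with $\eta'$ small, proves statement 2.

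**Superfluidity at every volume:** We prove a uniform lower bound on the density. Such bounds were obtained in Ref. [11] for potentials that are bounded below. We give a separate argument because our kernel can have an attractive $1/r$ singularity. Here $M\ge12\kappa/d$ is fixed, with $M>\kappa$, and all constants are independent of the box.

Write $K\rho=(M-\kappa)\rho+M\,w*\rho$, where $\hat w=W/W_0$. By (9), $\int\varrho K\varrho\ge c\int\varrho^2$ for $\varrho\ge0$, with $c=Md/6-\kappa>0$. The modulus $\psi=\sqrt\rho$ of a ground state solves

$$-2\nabla^2\psi+(K\rho)\psi=\mu\psi,\qquad c\le\mu\le MD(0)-\kappa .\tag{14}$$

The bounds on $\mu$ follow from $\mu=2\langle|\nabla\psi|^2\rangle+\langle\rho K\rho\rangle$ and comparison with the uniform state. Elliptic regularity and the strong maximum principle give $\psi>0$. Any phase gradient would then raise the energy, so the phase is uniform.

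For an upper bound on $\rho$, extend it periodically and set $\zeta(\mathbf r)=(1+|\mathbf r-\mathbf s|^2/R_1^2)^{-1}$. Then $|\nabla\zeta|\le\zeta/R_1$. With primes denoting values at $\mathbf r'$, we also have $(\zeta-\zeta')^2\le\zeta\zeta'[(1+|\mathbf r-\mathbf r'|/R_1)^2-1]$. For large $R_1$, therefore,

$$\Big|\int\zeta^2\rho K\rho-\int\zeta\rho\,K(\zeta\rho)\Big|=\frac M2\Big|\iint w(\mathbf r-\mathbf r')(\zeta-\zeta')^2\rho\rho'\Big|\le\frac c2\int\zeta^2\rho^2 .$$

Multiplying (14) by $\zeta^2\psi$ and integrating gives

$$\frac c2\int\zeta^2\rho^2\le\Big(\mu+\frac2{R_1^2}\Big)\int\zeta^2\rho .$$

By Cauchy–Schwarz, $\int\zeta^2\rho^2$ is bounded uniformly in $\mathbf s$. Since $(1+r^2)w$ is square integrable, $w*\rho$ is uniformly bounded too. At a maximum of $\psi$, equation (14) gives $K\rho\le\mu$, and so $\sup\rho\le C$.

For the lower bound, note that $\psi>0$ makes $-2\nabla^2+K\rho-\mu$ a non-negative operator on $\mathbb R^3$. Test it with a normalized function supported in a ball of radius $R_2$ around $\mathbf s$, with kinetic term at most $c/2$. Somewhere in that ball, $K\rho\ge c/2$. Hence

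$$\frac c2\le M\big(1+\|w\|_1\big)\sup_{|\mathbf r-\mathbf s|\le2R_2}\rho+MC\int_{r>R_2}|w| .$$

For large $R_2$ the last term is below $c/4$, so the supremum is bounded below. The potential in (14) is uniformly bounded, and Harnack's inequality gives $\rho(\mathbf s)\ge c'>0$ for every $\mathbf s$. Therefore $\mathbf e\cdot f\mathbf e\ge c'|\mathbf e|^2$, which proves statement 3.

**Exact periodicity and superfluid fraction:** Average a ground state over the translations in $\Gamma$. This does not increase the convex functional $I$, and it removes exactly the Fourier components outside the reciprocal lattice. Under the hypothesis of statement 4, each such component has positive energy in (4). All of them must therefore vanish, so $\rho$ is $\Gamma$-periodic.

By (10) and (13), these ground states approach $\mathcal M$ in $L^2$ as $M\to\infty$. For large $M$ their components in $\mathcal G$ are thus non-coplanar, and their translation group is exactly $\Gamma$.

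To bound $f$, we apply Leggett's one-dimensional argument [2] along the four body diagonals $\mathbf t_i=\mathbf p_i/|\mathbf p_i|$, which satisfy $\sum_i\mathbf t_i\mathbf t_i^T=\frac43\mathbb 1$. Let $H_i$ be the harmonic mean of $\rho$ along a closed line parallel to $\mathbf t_i$, averaged over all such lines. Cauchy–Schwarz on each line gives

$$\mathbf e\cdot f\mathbf e\ge\frac34\sum_iH_i(\mathbf t_i\cdot\mathbf e)^2,\qquad\text{so}\qquad\frac13\operatorname{tr}f\ge\frac14\sum_iH_i .$$

Take any sequence of these ground states with $M\to\infty$, and a subsequence converging to some $\sigma\in\mathcal M$. On one cell, $\sqrt\rho-\sqrt\sigma$ tends to zero in $L^2$ and is bounded in $H^1$. The one-dimensional inequality $\|\cdot\|_\infty^2\le C\|\cdot\|_2\|\cdot\|_{H^1}$ then gives uniform convergence on almost every line, along a further subsequence.

The harmonic mean of $\sigma$ on a line parallel to $\mathbf t_i$ is $\sqrt{\alpha_i^2-\beta_i^2}$. Fatou's lemma and (6) yield

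$$\liminf\frac13\operatorname{tr}f\ge1-\frac12I(\sigma).$$

Along each cubic axis, $\sigma$ is a non-negative constant plus a single harmonic of wave number $1/\sqrt2$. The integral used in (6) gives $\langle(\partial_j\sigma)^2/\sigma\rangle\le1/2$ for $j=x,y,z$. Hence $I(\sigma)\le3/2$, and the limit inferior is at least $1/4$. This proves statement 4.
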